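\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Cauchy integrals of minimal norm]{Sharp $L^p$ Bounds for the Cauchy Singular Integral on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using new remainder terms in the inequalities of Pichorides and of Hollenbeck and Verbitsky, we determine the piecewise smooth closed curves without cusps on which the Cauchy singular integral has the least possible $L^p$-norm, $\cot(\pi/2p^*)$, for some $p$. They are exactly the curves without corners, and on each of them this is the norm for all large $p^*$. Thus the classical $L^2$ characterization of circles has no analogue for $p\ne2$. Among Lipschitz graphs, by contrast, only lines have minimal norm, whatever the exponent. The same results hold for the Cauchy projections.
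\end{abstract}

\maketitle

\section{Introduction}

The boundedness of the Cauchy singular integral
\[
S_\Gamma f(z)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(w)}{w-z}\,dw,\qquad z\in\Gamma,
\]
on $L^p(\Gamma)$, $1<p<\infty$, with respect to arc length, is well understood \cite{CMM,Da}. Much less is known about its norm, and about the norms of the Cauchy projections $P^\pm_\Gamma=\frac12(I\pm S_\Gamma)$. Their study goes back to Gohberg and Krupnik \cite{GK}; see \cite{GK2} and the survey \cite{K2}. In this paper we ask on which curves these norms are as small as possible.

Closed curves are oriented counterclockwise and graphs from left to right. The letter $T$ stands for any one of the symbols $S$, $P^+$, $P^-$. Put $p^*=\max\{p,p/(p-1)\}$ and
\[
N_S(p)=\cot\frac{\pi}{2p^*},\qquad N_{P^\pm}(p)=\frac1{\sin(\pi/p)}.
\]
In the following classical theorem the lower bounds are due to Gohberg and Krupnik \cite{GK,GK2}. The upper bounds are due to Pichorides \cite{P} and Cole for $S$, and to Hollenbeck and Verbitsky \cite{HV} for $P^\pm$.

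\begin{theorem}\label{classical}
If $\Gamma$ is a circle or a line, then
\begin{equation}\label{min}
\|T_\Gamma\|_p=N_T(p)
\end{equation}
for all $1<p<\infty$.
\end{theorem}

On every piecewise smooth curve one has $\|T_\Gamma\|_p\ge N_T(p)$, so \eqref{min} says that the norm is minimal. For $p=2$ it means that $S_\Gamma$ is self-adjoint, and among smooth closed curves this happens only for circles; see Kerzman and Stein \cite{KS} and Krupnik \cite{K1}. Hilbert space methods also give information on corners \cite{AK}, on ellipses and systems of circles \cite{FKS}, and on systems of rays \cite{Rays}. To our knowledge, for $p\neq2$ it has remained open whether \eqref{min} forces a closed curve to be a circle, and the norm has not been computed on any other Jordan curve.

We work in the usual class of \emph{piecewise Lyapunov curves without cusps}. These are the Jordan curves made of finitely many closed arcs with H\"older continuous unit tangent, such that the two one-sided unit tangents at a junction are never opposite. A junction at which they differ is a \emph{corner}.

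\begin{theorem}\label{main}
Let $\Gamma$ be a piecewise Lyapunov Jordan curve without cusps, and let $T$ be $S$, $P^+$ or $P^-$. The following are equivalent.

{\rm(i)} $\|T_\Gamma\|_p=N_T(p)$ for some $1<p<\infty$.

{\rm(ii)} There is $p_\Gamma<\infty$ such that $\|T_\Gamma\|_p=N_T(p)$ whenever $p^*\ge p_\Gamma$.

{\rm(iii)} $\Gamma$ has no corners.
\end{theorem}

The next result concerns a fixed exponent. The norms are invariant under the maps $z\mapsto az+b$, so we may assume that $\Gamma$ has length $2\pi$. If $\gamma$ is its arc length parametrization, set
\begin{equation}\label{kernel}
k_\Gamma(s,t)=\frac2i\left(\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}-\frac{ie^{it}}{e^{it}-e^{is}}\right).
\end{equation}

\begin{theorem}\label{near}
Let $\Gamma$ be a Jordan curve of class $C^2$ and length $2\pi$. There is an absolute constant $c>0$ such that
\begin{align}
\sup|k_\Gamma|\le c\,(p^*-2)\quad&\Longrightarrow\quad\|S_\Gamma\|_p=N_S(p),\label{suff}\\
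\|S_\Gamma\|_p=N_S(p)\quad&\Longrightarrow\quad\|S_\Gamma-S_\Gamma^*\|_2\le2\cot(\pi/p^*).\label{nec}
\end{align}
Moreover, for every $p\ne2$, the equality \eqref{min} holds for all three operators whenever $\gamma$ is sufficiently close to $e^{it}$ in $C^2$.
\end{theorem}

Note that $\cot(\pi/p^*)$ is comparable to $p^*-2$, and that $S_\Gamma-S_\Gamma^*$ has the kernel $k_\Gamma(s,t)-\overline{k_\Gamma(t,s)}$. By the last assertion, for each $p\neq2$ all ellipses of small eccentricity satisfy \eqref{min}. For curves through infinity the answer is different.

\begin{theorem}\label{graph}
Let $\Gamma$ be the graph of a Lipschitz function on $\R$. If $\Gamma$ is not a line, then $\|T_\Gamma\|_p>N_T(p)$ for all $1<p<\infty$.
\end{theorem}

This explains the role of corners in Theorem \ref{main}. It also shows that the H\"older condition cannot be replaced by continuity of the tangent.

\begin{corollary}\label{C1}
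There is a Jordan curve of class $C^1$, smooth except at one point, such that $\|T_\Gamma\|_p>N_T(p)$ for all three operators and all $1<p<\infty$.
\end{corollary}

The positive results rest on a strengthening of Theorem \ref{classical}. Equip the unit circle $\T$ with normalized Lebesgue measure $m$, and write $T_0$ for $T_\T$. Thus $P_0^+$ is the Riesz projection onto the frequencies $n\ge0$. We use the notation $\|f\|_q=(\int|f|^q\,dm)^{1/q}$ for all $q>0$.

\begin{theorem}\label{remainder}
For $1<p<2$ there is $\rho_T(p)>0$ such that every complex-valued $f\in L^p(\T)$ satisfies
\begin{equation}\label{rem}
\|T_0f\|_p^p+\rho_T(p)\big(\|f\|_1+\|S_0f\|_{p-1}\big)^p\le N_T(p)^p\,\|f\|_p^p.
\end{equation}
There are absolute constants $c>0$ and $p_1\in(1,3/2]$ such that $\rho_S(p)\ge c(p^*-2)$ for $1<p<2$, and $\rho_{P^\pm}(p)\ge c(p^*-2)$ for $1<p\le p_1$.
\end{theorem}

The remainder absorbs smoothing perturbations, so these leave the norm exactly unchanged.

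\begin{theorem}\label{perturb}
Let $Kf(z)=\int_\T k(z,w)f(w)\,dm(w)$, where $k$ is measurable.

{\rm(i)} Given $0<\alpha\le1$ and $M>0$, there is $p(\alpha,M)>1$ such that the bound $|k(z,w)|\le M|z-w|^{\alpha-1}$ implies $\|T_0+K\|_p=N_T(p)$ for $1<p\le p(\alpha,M)$.

{\rm(ii)} Given $1<p<2$, there is $\varepsilon_T(p)>0$ such that the bound $|k|\le\varepsilon_T(p)$ implies $\|T_0+K\|_p=N_T(p)$. One can take $\varepsilon_S(p)=c(p^*-2)$ with an absolute constant $c>0$.
\end{theorem}

\begin{corollary}\label{szego}
The Szeg\H o projection of a Jordan domain with $C^{1,\alpha}$ boundary, $0<\alpha<1$, has $L^p$-norm $1/\sin(\pi/p)$ for all sufficiently large $p^*$.
\end{corollary}

The special functions in our proofs are those of \cite{P} and \cite{HV}. The idea of keeping the Riesz mass of such a function as an error term appears in the work of Ess\'en, Shea and Stanton \cite{ESS}. A different stability property of Pichorides' inequality was proved by Ba\~nuelos and Os\k ekowski \cite{BO}. The contrast between Theorems \ref{near} and \ref{graph} has a familiar counterpart for Schr\"odinger operators. Hardy's inequality gains a remainder on a bounded domain \cite{BV}, whereas on the line an arbitrarily weak attractive potential has a bound state \cite{Si}.

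The remaining sections are arranged as follows. Theorem \ref{remainder} is proved in \S2. In \S3 we deduce Theorems \ref{perturb} and \ref{near} and Corollary \ref{szego}. The proof of Theorem \ref{graph}, in \S4, is independent of these. In \S5 we combine the two parts to obtain Theorem \ref{main}, and we construct the curve of Corollary \ref{C1}.

\section{Proof of Theorem \ref{remainder}}

By density we may assume that $f$ is a nonzero trigonometric polynomial. Write $f=u+\bar v$, where $u,v$ are analytic polynomials and $v(0)=0$. Then $P_0^+f=u$, $P_0^-f=\bar v$ and $S_0f=u-\bar v$. Introduce
\[
\Phi=4uv,\qquad W=|f|+|S_0f|,\qquad\delta=\big||u|-|v|\big|,
\]
and define $X,Y\ge0$ by $X^2=(|\Phi|+\re\Phi)/2$ and $Y^2=(|\Phi|-\re\Phi)/2$. Expanding the squares gives
\begin{equation}\label{XY}
|f|^2=X^2+\delta^2,\qquad|S_0f|^2=Y^2+\delta^2.
\end{equation}
Also $|u|,|v|\le W/2$, so $|\Phi|\le W^2$. By Kolmogorov's inequality there is an absolute constant $C_0\ge1$ such that
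\begin{equation}\label{kolm}
\|W\|_{1/2}\le C_0\|f\|_1.
\end{equation}
For $1\le q<2$ let $G_q(\xi)=\re\xi^{q/2}$, with the principal branch. This function is continuous on $\C$, and $G_q(\Phi)=\re(X+iY)^q$. In particular $G_1(\Phi)=X$.

\bigskip

\emph{Step 1. The pointwise inequalities.} Put $\theta_0=\pi/(2p)$ and
\begin{align*}
V&=|u-\bar v|,& b&=\frac{\sin^{p-1}\theta_0}{\cos\theta_0}&&\text{if }T=S,\\
V&=\max\{|u|,|v|\},& b&=\frac{2^{1-p}|\cos(\pi/p)|^{1-p/2}}{\sin(\pi/p)}&&\text{if }T=P^\pm.
\end{align*}
For all $(u,v)\in\C^2$ we have
\begin{equation}\label{D}
D:=N_T(p)^p|u+\bar v|^p-V^p-b\,G_p(4uv)\ge0.
\end{equation}
For $T=P^\pm$ this is the pointwise inequality of Hollenbeck and Verbitsky \cite{HV}, which we use as a known result. For $T=S$ we give a proof, because we shall need its details.

Let $g(x,y)=\re(x+iy)^p$ in the first quadrant, with polar coordinates $r,\theta$, and let $d(x,y)=x^p\tan^p\theta_0-y^p-bg(x,y)$. Then $d=0$ on the ray $\theta=\theta_0$, and
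\begin{equation}\label{dy}
\partial_yd=py^{p-1}\left(\frac{\chi(\theta)}{\chi(\theta_0)}-1\right),\qquad\chi(\theta)=\frac{\sin((p-1)\theta)}{\sin^{p-1}\theta}.
\end{equation}
Since
\begin{equation}\label{chi}
(\log\chi)'(\theta)=(p-1)\big(\cot((p-1)\theta)-\cot\theta\big)\ge(p-1)(2-p)\theta,
\end{equation}
we get $d\ge0$, which is Pichorides' inequality. Next, along the path $(\sqrt{X^2+t},\sqrt{Y^2+t})$, $0<t<\delta^2$, we have $r\le W$ and
\[
\frac{dg}{dt}=\frac p2\,r^{p-2}\,\frac{\sin((2-p)\theta)}{\sin\theta\cos\theta}\ge\frac{2-p}2\,W^{p-2}.
\]
As $b\ge\tan\theta_0\ge1$, it follows from \eqref{XY} that
\begin{equation}\label{DS}
D\ge d(|f|,|S_0f|)+\frac{2-p}2\,W^{p-2}\delta^2\qquad(T=S,\ W>0).
\end{equation}
This proves \eqref{D}.

Set $I_q=\int G_q(\Phi)\,dm$. Since $|T_0f|\le V$, integration of \eqref{D} gives
\begin{equation}\label{deficit}
\Delta:=N_T(p)^p\|f\|_p^p-\|T_0f\|_p^p\ge\int D\,dm+bI_p.
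\end{equation}
We will see that the second term is large if $X$ is large on average, and that the first term is large otherwise.

\bigskip

\emph{Step 2. A lower bound for $I_p$.} We claim that
\begin{equation}\label{Ip}
I_p\ge\frac{2-p}{72}\,I_1^3\Lambda^{p-3}\qquad\text{whenever }\Lambda\ge\max\{\|f\|_1,\|W\|_{1/2}\}.
\end{equation}
For $0<a<1$ and $\xi\in\C$ one has the standard formula
\[
\re\xi^a=\frac{a\sin\pi a}{\pi}\int_0^\infty\log|1+\xi/t|\;t^{a-1}\,dt,
\]
in which the integral of the absolute value is at most $C_a|\xi|^a$. By Fubini's theorem,
\[
I_q=\frac{q\sin(q\pi/2)}{2\pi}\int_0^\infty n(t)\,t^{q/2-1}\,dt,\qquad n(t)=\int\log|1+\Phi/t|\,dm.
\]
Because $\Phi$ is analytic and $\Phi(0)=0$, we have $n(t)\ge0$. The estimate $\log(1+x)\le4x^{1/4}$ gives $n(t)\le4\Lambda^{1/2}t^{-1/4}$. Split the integral for $I_1$ at $t=\lambda^2$ and use $p\sin(p\pi/2)\ge2-p$. This yields
\[
I_1\le3\sqrt{\Lambda\lambda}+\frac{\lambda^{1-p}}{2-p}\,I_p,\qquad\lambda>0.
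\]
If $I_1=0$, then \eqref{Ip} just says $I_p\ge0$. Otherwise take $\lambda=I_1^2/(36\Lambda)$ to obtain
\[
I_p\ge(2-p)\,\frac{I_1}2\left(\frac{I_1}{6\Lambda}\right)^{2(p-1)}\Lambda^{p-1}.
\]
Since $I_1\le\|f\|_1\le\Lambda$ and $2(p-1)\le2$, the claim follows.

\bigskip

\emph{Step 3. Exponents close to $1$.} For $0<\omega<\pi/2$ we have
\begin{equation}\label{tangent}
G_p(\Phi)\le A(\omega)X^p-B(\omega)|\Phi|^{p/2},
\end{equation}
where
\[
A(\omega)=\frac{\sin p\omega}{\sin\omega\cos^{p-1}\omega},\qquad B(\omega)=\frac{\sin((p-1)\omega)}{\sin\omega}.
\]
Indeed, $x\mapsto\im(1+ix)^p$ is convex on $[0,\infty)$ and vanishes at $0$. Hence $A(\theta)=\im(1+i\tan\theta)^p/\tan\theta$ is increasing. The derivative of $\theta\mapsto A(\omega)\cos^p\theta-\cos p\theta$ has the sign of $A(\theta)-A(\omega)$. So the minimum of this function on $[0,\pi/2]$ is attained at $\omega$, where it equals $B(\omega)$. This is \eqref{tangent}.

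Write $h=p-1$ and take $\omega=\pi/2-h^2$. Let $\kappa=1$ if $T=S$ and $\kappa=1/2$ otherwise, so that $V\le\kappa W$. As $h\to0$,
\begin{gather*}
N_T(p)^p=\frac{2\kappa}{\pi h}(1+o(1)),\qquad b=\kappa^p\,\frac{2p}{\pi h}\,(1+O(h^2)),\\
A(\omega)=1+o(1),\qquad B(\omega)=\frac{\pi h}2(1+O(h^2)).
\end{gather*}
By convexity, $W^p\le h^{-h}|f|^p+(1-h)^{-h}|S_0f|^p$. By \eqref{XY}, $|S_0f|^p\le|f|^p+|\Phi|^{p/2}$. Thus, for small $h$,
\[
V^p\le3|f|^p+\kappa^p(1+O(h^2))|\Phi|^{p/2}.
\]
The last coefficient is smaller than $bB(\omega)=\kappa^p(1+h+O(h^2))$ when $h$ is small. Therefore \eqref{tangent} gives
\[
D\ge(N_T(p)^p-3)|f|^p-bA(\omega)X^p.
\]
Since $3/(4\pi)>1/5$, there is an absolute constant $p_1\in(1,3/2]$ such that, for $1<p\le p_1$,
\[
b\ge\frac1{5h}\qquad\text{and}\qquad D\ge\frac{|f|^p}{5h}\quad\text{on }E=\{X\le|f|/4\}.
\]

If $I_1\ge\|f\|_1/8$, apply \eqref{Ip} with $\Lambda=C_0\|f\|_1$ to get $bI_p\ge c\|f\|_1^p/h$. If $I_1<\|f\|_1/8$, then $\int_{\T\setminus E}|f|\,dm\le4I_1<\|f\|_1/2$. H\"older's inequality then gives $\int_ED\,dm\ge(\|f\|_1/2)^p/(5h)$. In both cases \eqref{deficit} yields $\Delta\ge c\|f\|_1^p/h$, with $c>0$ absolute. Finally, $\|S_0f\|_{p-1}\le C_0\|f\|_1$ by \eqref{kolm}, and $p^*-2\le1/h$. This proves the theorem for $p\le p_1$.

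\bigskip

\emph{Step 4. The remaining exponents.} Let $p_1\le p<2$. We first find $\varepsilon,\nu>0$ such that
\begin{equation}\label{small}
D\ge\nu W^p\qquad\text{whenever }X\le\varepsilon W.
\end{equation}

Suppose that $T=S$. Let $\theta_1=\pi/(2p_1)$ and $\theta_2=(\theta_1+\pi/2)/2$, so that $\pi/4<\theta_0\le\theta_1<\theta_2<\pi/2$. By \eqref{dy} and \eqref{chi}, $\partial_yd\ge c(2-p)py^{p-1}$ for $\theta\ge\theta_2$, with $c>0$ absolute. Integrating in $y$, we get $d(x,y)\ge c(2-p)y^p/2$ for $y\ge2x\tan\theta_2$. By \eqref{DS}, this settles the case $|S_0f|\ge2|f|\tan\theta_2$, in which $W\le2|S_0f|$. In the opposite case $|f|\ge2\varepsilon W$, where $\varepsilon=(2+4\tan\theta_2)^{-1}$. Then $X\le\varepsilon W$ implies $\delta^2\ge3\varepsilon^2W^2$, and we use the last term of \eqref{DS}. Thus \eqref{small} holds with $\varepsilon$ absolute and $\nu$ an absolute multiple of $2-p$.

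Suppose that $T=P^\pm$. The quantities $D,X,W$ are continuous homogeneous functions of $(u,v)\in\C^2$, and $\{W=1\}$ is compact. So it suffices to show that $D>0$ when $W=1$ and $X=0$. The latter condition means that $uv\in(-\infty,0]$. If $uv=0$, then $D=(N_T(p)^p-1)V^p>0$. If $uv<0$, replace $v$ by $e^{-it}v$ with $t>0$ small. Then $V$ is unchanged and $|u+\bar v|^p$ changes by $O(t^p)$, while $G_p(4uv)$ increases by at least a positive multiple of $t$. Hence $D$ strictly decreases. Since it remains nonnegative, it was positive at $t=0$. This proves \eqref{small}.

Now put $\Lambda=\|W\|_1$. If $I_1\ge\varepsilon\Lambda/2$, use \eqref{Ip}. Otherwise $\int_{\{X\le\varepsilon W\}}W\,dm\ge\Lambda/2$, and we use \eqref{small} and H\"older's inequality. By \eqref{deficit},
\[
\Delta\ge\min\left\{\frac{b(2-p)\varepsilon^3}{576},\ \frac\nu4\right\}\Lambda^p.
\]
Since $\Lambda\ge\|f\|_1+\|S_0f\|_{p-1}$, this gives \eqref{rem}. For $T=S$ we have $b\ge1$ and $2-p\ge(p_1-1)(p^*-2)$, which gives the stated bound for $\rho_S(p)$. \qed

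\section{Proofs of Theorems \ref{perturb} and \ref{near}}

\begin{proof}[Proof of Theorem \ref{perturb}]
We begin with the lower bound. For a trigonometric polynomial $f$ put $f_n(z)=z^nf(z^{2n})$. Then $T_0f_n(z)=z^n(T_0f)(z^{2n})$, so $\|f_n\|_p=\|f\|_p$ and $\|T_0f_n\|_p=\|T_0f\|_p$. The functions $Kf_n$ are uniformly bounded, and they tend to $0$ pointwise by the Riemann--Lebesgue lemma. Hence $\|T_0+K\|_p\ge\|T_0\|_p=N_T(p)$.

For the upper bound we use $(x+y)^p\le x^p+px^{p-1}y+y^p$, valid for $x,y\ge0$ and $1<p\le2$. It gives
\begin{equation}\label{error}
\|T_0f+Kf\|_p^p\le\|T_0f\|_p^p+p\int|T_0f|^{p-1}|Kf|\,dm+\|Kf\|_p^p.
\end{equation}

(i) Fix $r>1$ with $r(1-\alpha)<1$. By Minkowski's inequality, $\|Kf\|_r\le M'\|f\|_1$ with $M'=M'(\alpha,M)$. Suppose that $p\le\min\{p_1,r\}$ and $(p-1)r/(r-1)\le1/2$. Since $|T_0f|\le W$, H\"older's inequality and \eqref{kolm} show that the last two terms of \eqref{error} add up to at most
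\[
\big(pC_0^{p-1}M'+(M')^p\big)\|f\|_1^p.
\]
This coefficient stays bounded as $p\to1$, while $\rho_T(p)\to\infty$. Now apply \eqref{rem}.

(ii) Let $|k|\le M\le p^*-2$ and $R=\|f\|_1+\|S_0f\|_{p-1}$. Then $|Kf|\le MR$ and $\int|T_0f|^{p-1}dm\le2R^{p-1}$. Moreover $M^{p-1}\le(p-1)^{-(p-1)}<2$. So the last two terms of \eqref{error} add up to at most $6MR^p$. By \eqref{rem} we may take $\varepsilon_T(p)=\min\{p^*-2,\rho_T(p)/6\}$.
\end{proof}

We now pass to curves. With respect to the pairing $\int_\Gamma fg\,dz$, the transpose of $S_\Gamma$ is $-S_\Gamma$. Therefore, with $p'=p/(p-1)$,
\begin{equation}\label{dual}
\|S_\Gamma\|_p=\|S_\Gamma\|_{p'},\qquad\|P_\Gamma^\pm\|_p=\|P_\Gamma^\mp\|_{p'}.
\end{equation}
If $\Gamma$ has length $2\pi$, composition with $\gamma$ identifies $L^p(\Gamma)$ with $L^p(\T)$, up to a constant factor in the norm. Under this identification
\begin{equation}\label{transfer}
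S_\Gamma=S_0+K_\Gamma,\qquad P_\Gamma^\pm=P_0^\pm\pm\tfrac12K_\Gamma,
\end{equation}
where $K_\Gamma$ has the kernel \eqref{kernel} with respect to $m$.

\begin{proof}[Proof of Theorem \ref{near}]
For $p\neq2$, the implication \eqref{suff} follows from Theorem \ref{perturb}(ii), \eqref{dual} and \eqref{transfer}. For $p=2$ it is trivial.

The last assertion follows in the same way once we know that $\sup|k_\Gamma|\to0$ as $\gamma\to e^{it}$ in $C^2$. To see this, let $|t-s|\le\pi$ and $Q_\gamma(s,t)=\int_0^1\gamma'(s+x(t-s))\,dx$. Let $Q_0$ be the same expression for the circle. Then
\[
k_\Gamma=\frac2i\left(\frac{\partial_tQ_\gamma}{Q_\gamma}-\frac{\partial_tQ_0}{Q_0}\right).
\]
Here $|Q_0|\ge2/\pi$, and both $Q_\gamma\to Q_0$ and $\partial_tQ_\gamma\to\partial_tQ_0$ uniformly.

It remains to prove \eqref{nec}. By \eqref{dual} and interpolation, $\|S_\Gamma\|_2\le\|S_\Gamma\|_p$. We combine this with a standard identity for involutions. Let $U=S_\Gamma^*S_\Gamma$. Since $S_\Gamma^2=I$, we have $S_\Gamma S_\Gamma^*=U^{-1}$ and $S_\Gamma^*-S_\Gamma=(U-I)S_\Gamma$. Hence
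\[
\|S_\Gamma^*-S_\Gamma\|_2=\|U^{1/2}-U^{-1/2}\|_2=\|S_\Gamma\|_2-\|S_\Gamma\|_2^{-1}.
\]
The right side is at most $N_S(p)-N_S(p)^{-1}=2\cot(\pi/p^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{szego}]
Let $\psi$ be a conformal map of the disc onto the domain. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}, $\psi'$ extends to a nonvanishing $C^\alpha$ function on the closed disc. The Szeg\H o projection $\Pi$ satisfies
\[
(\psi')^{1/2}\,(\Pi f)\circ\psi=P_0^+\big((\psi')^{1/2}f\circ\psi\big).
\]
The map $f\mapsto(\psi')^{1/p}f\circ\psi$ is a multiple of an $L^p$ isometry, and it conjugates $\Pi$ to $aP_0^+a^{-1}$, where $a=(\psi')^{1/p-1/2}$. The operator $aP_0^+a^{-1}-P_0^+$ has the kernel $(a(z)/a(w)-1)/(1-z\bar w)$. This is bounded by $M|z-w|^{\alpha-1}$, with $M$ independent of $p$. Theorem \ref{perturb}(i) gives the result for $p$ close to $1$. Since $\Pi$ is self-adjoint, it also holds for large $p$.
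\end{proof}

\section{Proof of Theorem \ref{graph}}

We assume that $\|T_\Gamma\|_p\le N_T(p)$ and show that $\Gamma$ is a line. By \eqref{dual} we may take $p\le2$. Rotating $\Gamma$ through the angle $\pi$ and reversing its orientation interchanges $P^+$ and $P^-$. A projection of norm $1$ on $L^2$ is orthogonal, and then $\|S_\Gamma\|_2=1$. So it is enough to treat $T=S$ with $1<p\le2$, and $T=P^+$ with $1<p<2$.

Let $\gamma:\R\to\Gamma$ be the arc length parametrization. After translations we may assume that $\gamma(0)=0$ and that $\gamma'(0)$ exists and has modulus $1$. Thus, for some $c>0$,
\begin{equation}\label{chord}
c|t|\le|\gamma(t)|\le|t|,\qquad\lim_{t\to0}|\gamma(t)|/|t|=1.
\end{equation}
Let $\Omega_+$ and $\Omega_-$ be the domains above and below $\Gamma$. On $\Gamma$ we write $z=\gamma(t)$ and $\sigma=\sgn t$.

\bigskip

\emph{Step 1. Test functions.} Let $\ell_\pm(z)=\Log(\mp iz)$, with the principal branch. The function $\ell_\pm$ is holomorphic near $\overline{\Omega_\pm}\setminus\{0\}$, and $\ell_+-\ell_-=-i\pi\sigma$ on $\Gamma\setminus\{0\}$. Let $\varphi_\pm$ be rational functions that vanish at $0$ and at $\infty$ and have all their poles in $\Omega_\mp$. Put $\varphi=\varphi_+-\varphi_-$. For small $\eta,\tau>0$ define
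\[
f_\pm(z)=\exp\Big((\eta-1/p)\,\ell_\pm(z)-2\eta\,\ell_\pm(z\pm i)+\tau\varphi_\pm(z)\Big).
\]
In $\overline{\Omega_\pm}$ the modulus of $f_\pm$ is comparable to $|z|^{\eta-1/p}(1+|z|)^{-2\eta}$. Hence $f_\pm\in L^p(\Gamma)$. These bounds also allow us to apply Cauchy's theorem in $\Omega_\pm$, and the Plemelj formulas give $S_\Gamma f_\pm=\pm f_\pm$. On $\Gamma$,
\begin{equation}\label{ratio}
f_+/f_-=\exp\big(i\pi\sigma/p+\eta a+\tau\varphi\big),
\end{equation}
where $a=-i\pi\sigma-2\ell_+(z+i)+2\ell_-(z-i)$. The function $a$ is bounded, and
\begin{equation}\label{ends}
\sigma\im a\to-\pi\quad\text{as }t\to0,\qquad\sigma\im a\to\pi\quad\text{as }|t|\to\infty.
\end{equation}

\bigskip

\emph{Step 2. Expansion of the norm inequality.} Put $f=f_++rf_-$, where $r=1$ if $T=S$ and $r=-\cos(\pi/p)>0$ if $T=P^+$. If $f_+/f_-=e^\xi$, then
\[
|T_\Gamma f|^p-N_T(p)^p|f|^p=\Psi(\xi)\,|f_-|^p,
\]
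where, in the two cases respectively,
\[
\Psi(\xi)=|e^\xi-1|^p-N_T(p)^p|e^\xi+1|^p,\qquad\Psi(\xi)=|e^\xi|^p-N_T(p)^p|e^\xi+r|^p.
\]
In both cases $\Psi(\bar\xi)=\Psi(\xi)$, and $\Psi$ is smooth near $\xi_0=i\pi/p$ with $\Psi(\xi_0)=0$. Its derivative at $\xi_0$ in the real direction vanishes. In the first case this is because $|e^\xi-1|/|e^\xi+1|$ is even in $\re\xi$. In the second case it is because $x\mapsto|1+xe^{-i\pi/p}|$ is minimal at $x=r$. The derivative $\mu$ of $\Psi$ at $\xi_0$ in the imaginary direction is positive, since $0<\pi/p<\pi$. Consequently
\[
\Psi(i\pi\sigma/p+\zeta)=\mu\sigma\im\zeta+O(|\zeta|^2)\qquad\text{as }\zeta\to0.
\]
Let
\[
w=|f_-|^p=|z|^{p\eta-1}|z-i|^{-2p\eta}e^{p\tau\re\varphi_-}.
\]
Our assumption on the norm, together with \eqref{ratio}, gives
\begin{equation}\label{expand}
\eta\int_\R\sigma(\im a)\,w\,dt+\tau\int_\R\sigma(\im\varphi)\,w\,dt\le C\int_\R\big(\eta^2+\tau^2|\varphi|^2\big)\,w\,dt,
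\end{equation}
with $C$ independent of the small parameters $\eta$ and $\tau$.

\bigskip

\emph{Step 3. The gain at infinity pays for the loss at the origin.} Fix $\tau$. We claim that
\begin{equation}\label{balance}
\liminf_{\eta\to0}\ \eta\int_\R\sigma(\im a)\,w\,dt\ge0.
\end{equation}
By \eqref{chord}, uniformly in $0<\eta<1$,
\[
w=(1+o(1))|t|^{p\eta-1}\quad(t\to0),\qquad w\ge(1+o(1))|t|^{-p\eta-1}\quad(|t|\to\infty).
\]
For each fixed $0<\varepsilon<1$,
\[
\lim_{\eta\to0}\eta\int_{|t|<\varepsilon}|t|^{p\eta-1}\,dt=\lim_{\eta\to0}\eta\int_{|t|>1/\varepsilon}|t|^{-p\eta-1}\,dt=\frac2p,
\]
and the contribution of $\varepsilon\le|t|\le1/\varepsilon$ to \eqref{balance} tends to $0$ with $\eta$. Using \eqref{ends} and then letting $\varepsilon\to0$, we see that the lower limit in \eqref{balance} is at least $-2\pi/p+2\pi/p=0$.

Next, $\int w\,dt=O(1/\eta)$, $w\le C/|t|$ and $|\varphi|\le C\min\{|t|,|t|^{-1}\}$. So we may let $\eta\to0$ in \eqref{expand} by dominated convergence. Dividing by $\tau$ and letting $\tau\to0$, we obtain
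\[
\im\int_\R\varphi(\gamma(t))\,\frac{\sigma\,dt}{|\gamma(t)|}\le0.
\]
Both functions $\varphi_\pm$ may be multiplied by the same arbitrary complex number. Therefore
\begin{equation}\label{orth}
\int_\R\varphi(\gamma(t))\,\frac{\sigma\,dt}{|\gamma(t)|}=0.
\end{equation}

\bigskip

\emph{Step 4. The curve is straight.} For any $\zeta\notin\Gamma$ we may take $\varphi(z)=z/(z-\zeta)^2$, with one of $\varphi_\pm$ equal to zero. Then \eqref{orth} becomes
\[
\int_\Gamma\frac{q(z)\,dz}{(z-\zeta)^2}=0,\qquad\text{where }q(\gamma(t))=\frac{\sigma\gamma(t)}{|\gamma(t)|\,\gamma'(t)}.
\]
Note that $|q|=1$ almost everywhere. The normalized Cauchy integral
\[
\zeta\mapsto\frac1{2\pi i}\int_\Gamma q(z)\left(\frac1{z-\zeta}-\frac1{z-i}\right)dz
\]
has zero derivative, so it is constant in $\Omega_+$ and in $\Omega_-$. Its jump across $\Gamma$ is $q$. Hence $q$ is constant almost everywhere.

Now $\frac d{dt}|\gamma(t)|=\sigma\re q$, so $|\gamma(t)|=|t|\re q$. By \eqref{chord}, $\re q=1$. Thus $|\gamma(t)|=|t|$ for all $t$, which means that $\Gamma$ consists of two rays from the origin. Since $\gamma$ is differentiable at $0$, they form a line. \qed

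\section{Proof of Theorem \ref{main}}

Clearly (ii) implies (i).

Assume (iii), and normalize the length to be $2\pi$. Then $\gamma'\in C^\alpha$ for some $0<\alpha\le1$, and $|\gamma(t)-\gamma(s)|\ge c|e^{it}-e^{is}|$. Since
\[
\gamma(t)-\gamma(s)=\gamma'(t)(t-s)+O(|t-s|^{1+\alpha}),
\]
we have $|k_\Gamma(s,t)|\le M|e^{it}-e^{is}|^{\alpha-1}$. By \eqref{transfer} and Theorem \ref{perturb}(i), the equality \eqref{min} holds for all three operators when $p$ is close to $1$. By \eqref{dual} it also holds for large $p$. This is (ii).

Finally, suppose that $\Gamma$ has a corner, placed at $\gamma(0)=0$. The one-sided tangents $\gamma'(0\pm)$ are not opposite, so after a rotation both have positive real part. As $\lambda\downarrow0$, the arc length parametrizations $\gamma_\lambda(t)=\gamma(\lambda t)/\lambda$ of the curves $\lambda^{-1}\Gamma$ converge to that of a wedge $\Gamma_\infty$. This wedge is a Lipschitz graph and is not a line. On each compact interval the maps $\gamma_\lambda$ are uniformly bi-Lipschitz for small $\lambda$, and their derivatives converge at every $t\ne0$.

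Let $\phi,\psi\in C_c^1(\R)$, and regard them as functions on these curves by means of arc length. Antisymmetry of the Cauchy kernel gives
\[
\int_{\lambda^{-1}\Gamma}\psi\,S_{\lambda^{-1}\Gamma}\phi\,dz=\frac1{2\pi i}\iint\frac{\phi(t)\psi(s)-\phi(s)\psi(t)}{\gamma_\lambda(t)-\gamma_\lambda(s)}\,\gamma_\lambda'(s)\gamma_\lambda'(t)\,ds\,dt.
\]
The integrands are uniformly bounded and supported in a fixed compact set. So these integrals converge to the corresponding integral for $\Gamma_\infty$, and the same is true of $\int\phi\psi\,dz$. The norms $\|\phi\|_p$ and $\|\psi\|_{p'}$ do not depend on the curve. By dilation invariance and density, $\|T_\Gamma\|_p\ge\|T_{\Gamma_\infty}\|_p$. By Theorem \ref{graph}, the right side exceeds $N_T(p)$ for every $p$. Thus (i) implies (iii). \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Fix a nonzero real function $A\in C_c^\infty(-1,1)$, and let $\Gamma_n$ be the graph of $A/n$. By Theorem \ref{graph}, for each $T$ and $p$ there are bounded, compactly supported functions $\phi,\psi$ on $\Gamma_n$ with
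\[
\Big|\int_{\Gamma_n}\psi\,T_{\Gamma_n}\phi\,dz\Big|>N_T(p)\|\phi\|_p\|\psi\|_{p'}.
\]
This inequality persists for nearby exponents. Hence finitely many pairs suffice for all three operators and all $p$ with $p^*\le n+1$. Let $J_n$ be the arc of $\Gamma_n$ over an interval $[-R_n,R_n]$, $R_n>1$, that contains their supports. If $\Gamma$ contains the image of $J_n$ under a map $z\mapsto az+b$, with the same orientation, then $\|T_\Gamma\|_p>N_T(p)$ for these $p$.

Take a smooth Jordan curve containing a segment. Choose disjoint small subsegments accumulating at a single point, and replace the $n$-th one by a copy of $J_n$. If the subsegments are short enough, the result is a Jordan curve. It is smooth away from the accumulation point, and it is $C^1$ there because the slopes of $J_n$ tend to $0$.
\end{proof}

\begin{remark}
Our results identify the norm only when it is minimal. We do not compute it on a wedge. Nor do we determine, for a given smooth curve, the exact set of exponents for which \eqref{min} holds. For $S_\Gamma$ on a $C^2$ curve other than a circle, Theorem \ref{near} and \cite{KS} show that this set omits a neighbourhood of $2$ and contains every $p$ with $p^*\ge2+c^{-1}\sup|k_\Gamma|$.
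\end{remark}

\end{document}
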